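\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\Gm{\mathbb{G}_m}
\def\g{\mathfrak{g}}\def\m{\mathfrak{m}}\def\fl{\mathfrak{l}}\def\fu{\mathfrak{u}}
\def\cM{\mathcal{M}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}
\def\ev{{\bar 0}}\def\od{{\bar 1}}
\def\ad{\mathop{\rm ad}}\def\Nil{\mathop{\rm Nil}}\def\Spec{\mathop{\rm Spec}}
\def\dv{\mathop{\rm div}}\def\Tr{\mathop{\rm Tr}\nolimits}\def\Hom{\mathop{\rm Hom}\nolimits}
\def\pf{\noindent{\bf Proof.} }\def\qed{\hfill$\Box$\medskip}

\title{\sc Automorphisms and forms of simple linearly compact Lie superalgebras over commutative rings}
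\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every simple infinite-dimensional linearly compact Lie superalgebra $S$, we determine the automorphisms and the forms of $S$ over an arbitrary commutative $\Q$-algebra $R$. We prove that forms are characterized by their geometric fibres, for all $S$, if and only if $R$ is seminormal. Over fields we complete the classification of Cantarini and Kac, which omits a one-parameter family.

\medskip\noindent
{\it Keywords:} Linearly compact Lie superalgebra, form, torsor, seminormal ring.
\end{abstract}

\section*{Introduction}
Kac \cite{K} classified the simple infinite-dimensional linearly compact Lie superalgebras $S$ over an algebraically closed field of characteristic zero. Using their list of maximal open subalgebras \cite{CK1}, Cantarini and Kac \cite{CK2} wrote $Aut\,S$ as the semidirect product of a prounipotent group $U$ and a reductive group $G=Autgr\,S$. From this they derived a classification of the forms of $S$ over a field. Here we replace the field by an arbitrary commutative $\Q$-algebra $R$.

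Over a ring with nilpotents, automorphisms no longer preserve the filtration of $S$. We show in Theorem \ref{aut} that
\begin{equation}\label{i1}
(Aut\,S)(R)=\exp\ad(\m\otimes\Nil R)\cdot\bigl(U(R)\rtimes G(R)\bigr),
\end{equation}
with unique factorization, where $\m$ is a finite-dimensional space of infinitesimal translations. So the descent data defining a form need not respect the filtration either. We prove that every form nevertheless admits such a filtration, and obtain for every $R$ a bijection (Theorem \ref{forms})
\begin{equation}\label{i2}
\{R\mbox{-forms of }S\}/\!\cong\ \ \longleftrightarrow\ \ H^1(R,G).
\end{equation}
Table 1 describes the right-hand side by projective modules, for every $S$.

One would like to assume less, namely only that all geometric fibres of a superalgebra over $R$ are isomorphic to $S$. We find exactly when this is enough (Theorem \ref{semi}): it suffices for all $S$ if and only if $R$ is seminormal. Over a reduced ring which is not seminormal it fails for every $S$, even for the Lie algebra $W_1$. We do not treat families in which the type of the fibre varies.

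Two parts of \cite{CK2} have to be corrected on the way. First, the groups listed there for $SHO^\sim(n,n)$ and $SKO^\sim(n,n+1)$ lack a one-dimensional torus, and those listed for $E(4,4)$ and $E(5,10)$ are right only up to isogeny. This does not change the number of forms over a field, but it matters in (\ref{i2}). Second, it is stated there that $SKO(2,3;\beta)$ has an $\F$-form only if $\beta\in\F$. The correct condition, for $\beta\ne0$, is $\beta+\beta^{-1}\in\F$. We construct the missing forms in Example \ref{D}. Over $\mathbb{R}$ they give a continuum of pairwise non-isomorphic simple superalgebras, corresponding to $|\beta|=1$. Theorem \ref{field} lists, without repetition, all simple infinite-dimensional linearly compact Lie superalgebras over any field of characteristic zero.

The reduction to $G$ over a field goes back to Rudakov \cite{R}. The analogue of (\ref{i1}) for the formal disc is classical \cite[Ch.~6]{FB}. Over rings, automorphisms have been studied for finite-dimensional simple Lie superalgebras in \cite{GP}, and automorphisms and forms for some conformal superalgebras in \cite{KLP,CP}. The complex superalgebras $SKO(2,3;\beta)$ and their exceptional isomorphisms are treated, in other notation, by Leites and Shchepochkina \cite{LS1,LS2}. The trace argument in the proof of Theorem \ref{forms} is adapted from de Jong's computation of the flat cohomology of the formal additive group (see \cite{B} and \cite[Appendix~A]{Ri}).

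Throughout, $k$ is a field of characteristic zero, and rings are commutative unital $k$-algebras. A {\em linearly compact Lie superalgebra over $R$} is a Lie superalgebra $L=\Hom_R(\cM,R)$, where $\cM$ is a projective $\Z/2\Z$-graded module and the bracket is dual to a map $\rho:\cM\to\cM\otimes\cM$. Homomorphisms are even and continuous, that is, dual to maps of the modules $\cM$. The base change $L_{R'}$ is the dual of $\cM\otimes R'$. A {\em geometric point} of $R$ is a homomorphism to an algebraically closed field. We use the notation of \cite{CK1,CK2} for the simple superalgebras, and the numbering of the arXiv versions of these papers.

\section{$\boldsymbol{\Z}$-Gradings}
We begin with a model of $SKO(2,3;\beta)$ which depends only on $\beta+\beta^{-1}$.

\begin{example}\label{D}\em
Let $\delta\in R$ and $C=R[s]/(s^2-\delta)$, with conjugation $\bar s=-s$. Put $\alpha=\frac12+s$. Let $D(\delta)$ have even part $W(2,0)_R$ and odd part $C[[x_1,x_2]]$, with
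$$[X,f]=X(f)-\alpha\dv(X)f,\qquad
\iota_{[f,g]}(dx_1\wedge dx_2)=\Tr_{C/R}\bigl(s(\alpha f\,d\bar g-\bar\alpha\bar g\,df)\bigr).$$
The second bracket is symmetric. The Jacobi identity is polynomial in $\delta$, so it suffices to check it when $R$ is a field containing $\sqrt\delta\neq0$. Then $C=Re_+\oplus Re_-$ and $\alpha$ has components $\alpha_\pm=\frac12\pm\sqrt\delta$. After rescaling $e_+$, the only non-zero odd brackets are
$$[fe_+,ge_-]=\alpha_+fH_g-\alpha_-gH_f,\qquad\mbox{where }\ \iota_{H_g}(dx_1\wedge dx_2)=dg.$$
This pairing of densities is $W(2,0)$-invariant because $\alpha_++\alpha_-=1$. Its divergence is $\{f,g\}:=H_g(f)$. Hence
$$[[fe_+,ge_-],he_+]=(\alpha_+f\{h,g\}-\alpha_+h\{f,g\}-\alpha_-g\{h,f\})e_+,$$
which is skew-symmetric in $f,h$. The same holds with the signs exchanged. This proves the Jacobi identity.

Let $E$ consist of the vector fields vanishing at $0$, and let $E'\subset E$ consist of those acting with trace zero on $D(\delta)_\ev/E$. The closure of $[E',D(\delta)_\od]$ is the space of series without constant term. An element of $E$ of trace $1$ acts on the quotient $C$ as $\alpha$, with determinant $\frac14-\delta$. Therefore
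\begin{equation}\label{inv}
\mbox{an isomorphism $D(\delta)\to D(\delta')$ preserving $E$ forces $\delta=\delta'$.}
\end{equation}
\end{example}

\begin{proposition}[cf.\ \cite{LS1}]\label{sko}
Over $\bar k$ one has $SKO(2,3;-1)\cong H(2,2)$, and
$$SKO(2,3;\beta)\cong D(\delta),\quad \delta=\tfrac14\Bigl(\frac{1-\beta}{1+\beta}\Bigr)^2,\quad\mbox{for }\beta\neq0,\pm1.$$
\end{proposition}
\pf For $\beta\ne0,1$, the superalgebra $SKO(2,3;\beta)$ in its principal grading is the full prolongation of its non-positive part \cite{ChK}, and $\dim\g_j=4j+8$ for $j\geq-1$. The degree zero derivations of its negative part form a superalgebra of dimension $(5|4)$. The subalgebra $\g_0$ is spanned by the odd derivations, $sl_2$, and an element with eigenvalues $(-2,\beta-1,-1-\beta)$ on $\g_{-2}$, $(\g_{-1})_\od$, $(\g_{-1})_\ev$. It is enough to find transitive gradings with the same data.

On $D(\delta)$, with $\alpha_+=1/(1+\beta)$, put $\deg x_i=1$, $\deg e_+=-2$, $\deg e_-=0$. The Euler field has eigenvalues $(-2\alpha_+,1-2\alpha_+,-1)$ on $e_+$, $x_ie_+$, $\partial_i$, and these are proportional to the required ones. The elements of non-negative degree killed by $\partial_1,\partial_2$ are the multiples of $e_-$, and $[x_1e_+,e_-]\ne0$. So the grading is transitive.

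On $H(2,2)$, with variables $p,q,\xi,\eta$, take the grading of type $(1,1|2,0)$. The element $\xi\eta$ has eigenvalues $\pm(1,1,0)$ on $\eta$, $p\eta$, $p$. The elements of non-negative degree killed by $p,q$ are spanned by $\xi,\xi\eta$, which act non-trivially on $p\eta$. In both cases $\dim\g_j=4j+8$ for $j\ge-1$ and $\dim\g_0=(4|4)$.\qed

By \cite{K}, the isomorphisms recalled in \cite[Introduction]{CK2}, and Proposition \ref{sko}, every simple infinite-dimensional linearly compact Lie superalgebra over $\bar k$ occurs in the following {\em list} (with $m\ge1$):
\begin{itemize}
\item $W(m,n)$, $(m,n)\ne(1,1)$; \ $S(m,n)$, $(m,n)\ne(1,0),(1,1),(2,0)$;
\item $H(2r,n)$, $r\ge1$; \ $K(2r+1,n)$, $(r,n)\ne(0,0)$; \ $KO(n,n+1)$, $n\ge2$;
\item $HO(n,n)$, $SHO(n,n)$, $SKO(n,n+1;\beta)$, $n\ge3$;
\item $SKO(2,3;1)$; \ $D(\delta)$, $\delta\ne0,\frac14$;
\item $SHO^\sim(n,n)$, $n\ge4$ even; \ $SKO^\sim(n,n+1)$, $n\ge3$ odd;
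\item $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$.
\end{itemize}
From now on $S$ is a member of the list whose parameter, if any, lies in $k$. We regard it as a superalgebra over $k$, by Example \ref{D} for $D(\delta)$ and by the split model of \cite[\S5]{CK2} otherwise.

We filter $S=S_{-d}\supset\dots\supset S_0\supset\cdots$ as in \cite[\S4]{CK2}. This is the principal filtration, except for $S(1,2)$ and $SHO(3,3)$, where it has type $(2|1,1)$ and $(2,2,2|1,1,1)$, and for $SKO(2,3;1)$, where it is subprincipal. For $D(\delta)$ we use the grading with $\deg x_i=1$ and $\g_{-1}=\langle\partial_1,\partial_2\rangle\oplus C$. In all cases $Gr\,S=\oplus\g_j$ is transitive. The filtration comes from a grading, except for $SHO^\sim$ and $SKO^\sim$. Put $E=(S_0)_\ev$, and let $(m|l)$ be the codimension of $S_0$.

We use three known facts. They hold over any algebraically closed field containing $k$ (see \cite[\S1]{CK2}).
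\begin{itemize}
\item[(F1)] The even part of a proper open subalgebra of $S$ lies in $E$ \cite[Introduction and Theorem 11.1]{CK1}. In particular $E$ is invariant under automorphisms.
\item[(F2)] The filtration is invariant under automorphisms \cite[Theorem 3.4 and \S4]{CK2}. (The argument given there fails for $SKO(2,3;-1)$, which is not in our list under that name. For $D(\delta)$, invariance follows from (F1), since $S_0=E\oplus\overline{[E',S_\od]}$ and $d=1$.)
\item[(F3)] There is a continuous surjection $\pi$ from $S_\ev$ onto one of Cartan's simple Lie algebras $\fl=W_m,S_m,H_m,K_m$, and $E$ is the preimage of the isotropy subalgebra $\fl_0$. For the series, $\pi$ sets the odd variables equal to zero. For the five exceptional superalgebras, $\fl=W_1,W_3,W_3,W_4,S_5$ respectively \cite{ChK}.
\end{itemize}

\section{On $\boldsymbol{Aut\,S}$}
Let $M$ be the continuous dual of $S$. Let $M_0\subset M_\ev$ be the annihilator of $E$, and put $M_{j+1}=M_j+S\cdot M_j$. These spaces are finite-dimensional, and their union is $M$ since $S$ is simple. Denote by $(Aut\,S)(R)$ the automorphism group of $S_R$, and by $A(R)$ the stabilizer of $E_R$ in it.

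\begin{proposition}\label{A}
The functor $A$ is an affine group scheme preserving the filtration of $S$. If $G=Autgr\,S$ is its image in $GL(\g_{-1})$, there is an exact sequence
\begin{equation}\label{exact}
1\to U\to A\to G\to1.
\end{equation}
Here $U(R)=\exp\fu_R$, where $\fu$ is the space of even derivations raising the filtration. The group $U$ has a complete filtration by normal subgroups $U_j$ of $A$, whose successive quotients are finite-dimensional $G$-modules.
\end{proposition}
\pf The group $A(R)$ preserves each $M_j\otimes R$, so $A$ is a closed subgroup of $\prod GL(M_j)$. It is the inverse limit of its images $A_j\subset GL(M_j)$. These are smooth by Cartier's theorem, and $A(\bar k)\to A_j(\bar k)$ is onto. The annihilator of each $S_i$ lies in some $M_j$ and is $A(\bar k)$-stable by (F2). Hence it is $A$-stable.

By transitivity, an element of $U(R)$ acts trivially on $Gr\,S_R$. Its logarithm therefore converges and lies in $\fu_R$. Let $U_j$ correspond to the derivations raising the filtration by $j$. Then $U_j/U_{j+1}$ embeds in $\Hom(\g_{-1},\g_{j-1})$, again by transitivity.\qed

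The next lemma replaces the explicit list of derivations in \cite{CK1}, which we do not use.

\begin{lemma}\label{der}
For every even continuous derivation $\partial$ of $S$ there is $a\in S_\ev$, unique modulo $E$, such that $(\partial-\ad a)E\subset E$.
\end{lemma}
\pf The statement is linear, so we may assume $k=\bar k$. Let $I$ be an ideal of $S_\ev$ contained in $S_{ld}$. The enveloping algebra of $S$ is spanned by products of an element of $\mathcal U(S_0)$, at most $l$ odd elements, and an element of $\mathcal U(S_\ev)$, in this order. So the ideal of $S$ generated by $I$ lies in $S_0$, and $I=0$. By Guillemin's theorem \cite{G}, a linearly compact Lie algebra having an open subalgebra which contains no non-zero ideal satisfies the descending chain condition on closed ideals. Thus $S_\ev$ satisfies this condition.

Consider the closed ideals $J_i=\{x\in S_\ev\mid\pi(\partial^jx)=0\mbox{ for }j<i\}$. The space $\pi(\partial J_1)$ is a closed ideal of $\fl$. Suppose that it equals $\fl$. For $x\in J_i$ and $y\in J_1$ we have $[x,y]\in J_{i+1}$ and
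$$\pi(\partial^{i+1}[x,y])=(i+1)[\pi(\partial^ix),\pi(\partial y)].$$
As $\fl$ has trivial centre, induction gives $J_i\ne J_{i+1}$ for all $i$, a contradiction.

Hence $\partial$ preserves $\ker\pi$ and induces a derivation of $\fl$. Such a derivation is inner up to a multiple of the Euler field, which preserves $\fl_0$. This gives $a$. Uniqueness holds because $\fl_0$ is its own normalizer in $\fl$.\qed

\section{The Group $\boldsymbol{Autgr\,S}$}
In Table 1, $V_i$ and $V_i'$ are projective $R$-modules of rank $i$, and $N$ is an invertible module. All bilinear forms are non-degenerate and $N$-valued. An {\em orientation} of a symmetric form $q$ on $V_{2r}$ is an isomorphism $\det V_{2r}\cong N^{\otimes r}$ under which $\det q$ becomes $(-1)^r$.

\begin{table}[htbp]\centering\small
\begin{tabular}{|p{3.2cm}|p{4cm}|p{4cm}|}\hline
$S$ & $G$ & $G$-torsors over $R$\\\hline
$W(m,n)$; $S(m,n)$ except $S(1,2)$ & $GL_m\times GL_n$ & $V_m$, $V'_n$\\\hline
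$H(2r,n)$, $K(2r+1,n)$ & $\Gm\cdot(Sp_{2r}\times O_n)$ & $N$; $V_{2r}$ with an alternating and $V'_n$ with a symmetric form\\\hline
$HO$, $KO$; $SHO$ $(n\ge4)$; $SKO$ $(n\ge3)$ & $GL_n\times\Gm$ & $V_n$, $N$\\\hline
$SHO^\sim(n,n)$ & $SL_n\times\Gm$ & $V_n$, $N$, $\det V_n\cong R$\\\hline
$SKO^\sim(n,n+1)$ & $GL_n$ & $V_n$\\\hline
$S(1,2)$, $E(1,6)$ & $\Gm\cdot SO_{2r}$, $r=2,3$ resp. & $N$; $V_{2r}$ with an oriented symmetric form\\\hline
$SKO(2,3;1)$, $SHO(3,3)$, $E(3,6)$, $E(3,8)$ & $\{(g,h)\in GL_m\times GL_2$ : $\det g=\det h\}$ & $V_m$, $V'_2$, $\det V_m\cong\det V_2'$\\\hline
$E(4,4)$, $E(5,10)$ & $\{(g,t)\in GL_m\times\Gm$ : $\det g=t^2\}$ & $V_m$, $N$, $\det V_m\cong N^{\otimes2}$\\\hline
$D(\delta)$ & $\{(g,u)\in GL_2\times C^\times$ : $\det g=u\bar u\}$ & $V_2$; an invertible $C\otimes R$-module $N'$; $\det V_2\cong{\rm Norm}\,N'$\\\hline
\end{tabular}

\medskip{\bf Table 1.}
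\end{table}

\begin{theorem}\label{table}
The group $G$ and its torsors are given by Table 1. The sequence (\ref{exact}) splits over $k$.
\end{theorem}
\pf In each row, $G$ is the automorphism group of the standard object of the third column, and every such object is standard locally in the \'etale topology. So the third column follows from the second. Since $G$ is smooth, we may compute it over $\bar k$. When $S$ is graded, $G$ is the group of automorphisms preserving the grading, and this splits (\ref{exact}).

Except for $D(\delta)$, $SHO^\sim$ and $SKO^\sim$, the subgroup $G\subset GL(\g_{-1})$ is determined in \cite[Theorem 4.2]{CK2}, and we have only rewritten it. For $m=3$, the map $(g,h)\mapsto g\otimes{}^th^{-1}$ identifies the group in the seventh row with $\Gm\cdot(SL_3\times SL_2)$. For $E(4,4)$ and $E(5,10)$, the proof in \cite{CK2} shows that $G$ is generated by $SL_m$ and the scalars. This is the group in the eighth row, acting faithfully on $V\oplus(V^*\otimes N)$ and on $\Lambda^2V^*\otimes N$ respectively.

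Let $S=D(\delta)$. Let $g\in GL_2$ act on $\langle\partial_1,\partial_2\rangle$, and so on the variables, and let $u\in C^\times$ multiply the odd part. This pair preserves the bracket exactly when $\det g=u\bar u$. Conversely, after composing with such a pair, a graded automorphism fixes $\partial_1,\partial_2$, hence all of $S_\ev$. It commutes with the Euler field, whose eigenvalues on $e_\pm$ are distinct. So it acts on $C$ as some $u\in C^\times$. Since it commutes with the $\partial_i$, it acts as $u$ on all of $S_\od$.

Let now $S=SHO^\sim(n,n)$ (resp.\ $SKO^\sim(n,n+1)$). It consists of the elements of $HO(n,n)$ (resp.\ $KO(n,n+1)$) preserving $(1+c\,\Xi)v$. Here $v$ is the standard volume form (resp.\ $v_{(n+2)/n}$), $c\neq0$, and $\Xi=\xi_1\cdots\xi_n$ (resp.\ $\xi_1\cdots\xi_n\tau$). The group of graded automorphisms of $Gr\,S$ is $\Gamma=GL_n\times\Gm$ \cite[\S4]{CK2}, acting by
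$$\xi\mapsto g\xi,\qquad x\mapsto\lambda\,{}^tg^{-1}x,\qquad\tau\mapsto\lambda\tau.$$
The stabilizer $\Gamma_1$ of $\Xi$ is given by $\det g=1$ (resp.\ $\lambda\det g=1$). It is the group in Table 1, and it preserves $S$, since it multiplies $(1+c\,\Xi)v$ by constants. It remains to prove that $G\subset\Gamma_1$.

The group $\Gamma$ is generated by $\Gamma_1$ and the central elements acting as $t^j$ on $\g_j$. Such an element lies in $\Gamma_1$ exactly when $t^\nu=1$, where $\nu=\deg\Xi$. Suppose that it is induced by $\varphi\in Aut\,S$. Then $\Gamma_1$ and $\varphi\Gamma_1\varphi^{-1}$ are two lifts of the same reductive group. They are conjugate under $U$, because $H^1(\Gamma_1,U_j/U_{j+1})=0$ for all $j$. So we may assume that $\varphi$ commutes with $\Gamma_1$.

We identify vector fields with their generating functions. Put $w_0=x_1$ (resp.\ $w_0=1$). The $\Gamma_1$-isotypic component of $w_0$ in $HO$ (resp.\ $KO$) is $\langle x_i,\Xi x_i\rangle$ (resp.\ $\langle1,\Xi\rangle$). In the first case this holds because $\Gm$ fixes the degree in $x$, and $\Lambda^iV$ occurs in $V\otimes V^*$ only for $i=0,n$. In the second case, the $SL_n$-invariants are $1$, $\sum x_i\xi_i$, $\xi_1\cdots\xi_n$ and their products with $\tau$, and only $1$ and $\Xi$ are fixed by $\Gamma_1$.

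The weight space of $w_0$ in this component is $\langle w_0,\Xi w_0\rangle$. Now $Gr\,S$ contains $w_0$ but not $\Xi w_0$, whose divergence is non-zero. Hence $S$ meets this plane in a line, spanned by $w=w_0+c'\,\Xi w_0$. We have $c'\ne0$, because the vector field of $w_0$ is a multiple of $\partial/\partial\xi_1$ (resp.\ $\partial/\partial\tau$), which preserves $v$ but does not kill $\Xi$.

Put $i=\deg w_0$. Then $\varphi(w)=t^iw$, so $\varphi[w,w]=t^{2i}[w,w]$. But the leading term of $[w,w]$ is $2c'[w_0,\Xi w_0]$. This is a non-zero multiple of $x_1\xi_2\cdots\xi_n$ (resp.\ $\xi_1\cdots\xi_n$), of degree $2i+\nu$. Therefore $t^\nu=1$.\qed

We now regard $G$ as a subgroup of $A$, and fix a $G$-stable complement $\m$ to $E$ in $S_\ev$.

\begin{theorem}\label{aut}
For every ring $R$, each automorphism of $S_R$ can be written uniquely as
$$\exp(\ad a)\,u\,g,\qquad a\in\m\otimes\Nil R,\quad u\in U(R),\quad g\in G(R).$$
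\end{theorem}
\pf Let $\varphi$ be an automorphism. The map $M_0\otimes R\to(M/M_0)\otimes R$ induced by its dual has finitely many non-zero matrix entries. They vanish at all geometric points, by (F1). So they generate a nilpotent ideal $I$, and $\varphi$ preserves $E$ modulo $I$.

Suppose that we have found $a\in\m\otimes I$ such that $\exp(-\ad a)\varphi$ preserves $E$ modulo $I^j$. The map $A(R)\to A(R/I^j)$ is onto, since $G$ is smooth and $U=\exp\fu$. Hence there is $\psi\in A(R)$ with
$$\exp(-\ad a)\,\varphi\,\psi^{-1}\equiv1+\partial\pmod{I^{j+1}},$$
where $\partial$ is a continuous derivation with coefficients in $I^j/I^{j+1}$. The induced map $E\to(S_\ev/E)\otimes I^j/I^{j+1}$ involves only a finite-dimensional space of coefficients. Applying Lemma \ref{der} to each coefficient, we see that this map is also induced by $\ad b$ for some $b\in\m\otimes I^j$. Since $\exp(\ad a)\exp(\ad b)\equiv\exp\ad(a+b)$ modulo $I^{j+1}$, the element $a+b$ works modulo $I^{j+1}$. Induction gives existence.

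Suppose that $\exp(\ad a)E_R=\exp(\ad a')E_R$, and let $I$ be generated by the coefficients of $a$ and $a'$. If $a-a'\in\m\otimes I^j$, then $a-a'$ normalizes $E$ modulo $I^{j+1}$. So $a-a'\in\m\otimes I^{j+1}$, by Lemma \ref{der}. Thus $a=a'$, and then $u$ and $g$ are unique as well.\qed

\section{$\boldsymbol{R}$-Forms}
\begin{definition}\em
Let $L$ be a linearly compact Lie superalgebra over $R$, dual to $\cM$.
\begin{itemize}
\item[(a)] $L$ is an {\em $R$-form} of $S$ if $L_{R'}\cong S_{R'}$ for some faithfully flat, finitely presented $R$-algebra $R'$.
\item[(b)] $L$ is an {\em $S$-family} if $L_K\cong S_K$ for each geometric point $R\to K$.
\item[(c)] An {\em origin} of $L$ is the annihilator $\cE\subset L_\ev$ of a rank $m$ direct summand of $\cM_\ev$, such that $(L,\cE)_{R'}\cong(S,E)_{R'}$ for some faithfully flat $R'$.
\end{itemize}
\end{definition}
Every form is an $S$-family. For a $G$-torsor $P$ over $R$, let $S^P$ be the dual of the twist $M^P$. This module is projective, because $M$ is a direct sum of finite-dimensional $G$-modules. Since $G$ is smooth, $S^P$ is an $R$-form split by an \'etale cover. It has the origin $E^P$.

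We recall that for $R'$ faithfully flat over $R$ and any $R$-module $Q$, the Amitsur complex $Q\otimes R'\to Q\otimes R'^{\otimes2}\to\cdots$ is a resolution of $Q$.

\begin{proposition}\label{origin}
$(a)$ If $\cE$ is an origin of $L$, then $(L,\cE)\cong(S^P,E^P)$ for a $G$-torsor $P$, unique up to isomorphism.

\noindent$(b)$ Each origin of $S^P$ is $\exp(\ad a)E^P$ for a unique $a\in(\Nil R)\,\m^P$.
\end{proposition}
\pf $(a)$ A trivialization of $(L,\cE)$ over $R'$ gives a cocycle $ug\in A(R'\otimes R')$. Its image $g$ in $G$ defines a torsor $P$, whose class depends only on $(L,\cE)$. Suppose that $u\in U_j$. Its class modulo $U_{j+1}$ is an Amitsur $1$-cocycle with values in the $R$-module $(U_j/U_{j+1})^P$, hence a coboundary. Changing the trivialization by an element of $U_j(R')$, we get $u\in U_{j+1}$. The product of these changes converges in $U(R')$ and turns the cocycle into $g$.

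$(b)$ Choose $R'$ trivializing both $P$ and the given origin. By Theorem \ref{aut}, the required $a$ exists and is unique over $R'$. By uniqueness over $R'\otimes R'$, it descends to $\m^P$. It vanishes at all geometric points, so it lies in $(\Nil R)\,\m^P$.\qed

The problem is therefore to construct origins. We use two standard facts. First, over a reduced ring, an element of a projective module which vanishes in all fibres is zero, and a finitely generated submodule whose images in the fibres have constant dimension is a direct summand. Second, for any ring $R$, a cover of $\Spec R$ by constructible sets has a finite subcover.

By (F1), each geometric fibre of an $S$-family has a well-defined subalgebra $E$, and so a well-defined subspace $M_0$ of its dual.

\begin{lemma}\label{red}
Let $R$ be reduced and let $L$ be an $S$-family. If $\cM_0\subset\cM_\ev$ is a finitely generated direct summand with geometric fibres $M_0$, then its annihilator is an origin.
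\end{lemma}
\pf Put $\cM_{j+1}=\cM_j+L\cdot\cM_j$. These modules are finitely generated, and their images in the fibres are the spaces $M_j$. So they are direct summands, and $\rho(\cM_{j-1})\subset\cM_j\otimes\cM_j$, as this holds in all fibres. For $y\in\cM$, the zero loci of $y$ in the projective modules $\cM/\cM_j$ are constructible, increasing, and cover $\Spec R$. One of them is all of $\Spec R$, so $y\in\cM_j$ for some $j$. Thus $\cM=\bigcup\cM_j$.

Let $T_j$ be the affine $R$-scheme of even isomorphisms from the flag $\cM_0\subset\dots\subset\cM_j$ to the flag $M_0\subset\dots\subset M_j$ which respect the cobracket on $\cM_{j-1}$. Zariski locally we may identify the two flags. Then $\rho$ is an $R$-point of the finite-dimensional space $\Hom(M_{j-1},M_j\otimes M_j)$. Its geometric points lie in the orbit of the cobracket of $S$ under the stabilizer of the flag. Orbits are locally closed and $R$ is reduced, so $\rho$ is an $R$-point of this orbit. The scheme $T_j$ is the pull-back of the orbit map, and is therefore faithfully flat over $R$.

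A direct limit of faithfully flat algebras is faithfully flat. So $\varprojlim T_j$ is the spectrum of a faithfully flat $R$-algebra, and over it we have the required isomorphism.\qed

\begin{lemma}\label{B}
Let $R$ be reduced and let $L$ be an $S$-family. There is a finite reduced extension $B\supset R$, to which every geometric point of $R$ extends uniquely, such that:
\begin{itemize}
\item[$(a)$] if $B=R$, then $L$ has an origin;
\item[$(b)$] if $L_{R'}\cong S_{R'}$, then there is an $R$-homomorphism $B\to R'_{red}$.
\end{itemize}
\end{lemma}
\pf Write $\cM$ as a summand of a free graded module. Let $\cF$ be the span of a finite set of basis vectors. Consider the graded summands $W\subset\cF$ of rank $(m|l)$ such that
$$W\subset\cM,\qquad\rho(W)\subset W\otimes\cM+\cM\otimes W.$$
They form a closed, finitely presented subscheme $Z_\cF$ of a product of two Grassmannians. Its geometric points are annihilators of open subalgebras of codimension $(m|l)$ in the fibres of $L$. The images of the $Z_\cF$ in $\Spec R$ are constructible, increase with $\cF$, and cover $\Spec R$. So we can fix $\cF$ such that $Z_\cF\to\Spec R$ is onto.

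Let $Y$ be the image of $Z_\cF$ under $W\mapsto W_\ev$, with its reduced structure. It is closed in the Grassmannian. By (F1), over each geometric point of $R$ it has exactly one point, namely $M_0$. Being proper and quasi-finite, $Y$ is finite over $R$. Write $Y=\Spec B$. The map $R\to B$ is injective because $R$ is reduced.

If $B=R$, the tautological summand lies in $\cM$, since it does so in each fibre, and Lemma \ref{red} gives $(a)$. In case $(b)$, transport $M_0$ to a summand of $\cM\otimes R'_{red}$. It lies in $\cF\otimes R'_{red}$, since it does so in each fibre. The resulting morphism from $\Spec R'_{red}$ to the Grassmannian has image in $Y$, so it factors through $Y$.\qed

\begin{theorem}\label{forms}
For every ring $R$, the map $P\mapsto S^P$ is a bijection from $H^1(R,G)$ to the set of isomorphism classes of $R$-forms of $S$. Thus the $R$-forms are classified by the last column of Table 1, and each of them is split by an \'etale cover.
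\end{theorem}
\pf By Proposition \ref{origin}$(b)$, any two origins of $S^P$ are conjugate. Injectivity then follows from Proposition \ref{origin}$(a)$. For surjectivity, we must find an origin of a form $L$. Let $R'$ be a faithfully flat, finitely presented algebra splitting $L$.

{\em Step 1: $R$ is reduced.} By \cite[17.16.2 and 18.12.1]{EGA}, there are a faithfully flat \'etale $R$-algebra $R_1$, a finite locally free faithfully flat $R_1$-algebra $R_2$, and an $R$-homomorphism $R'\to R_2$. Lemma \ref{B} gives a homomorphism $B\to(R_2)_{red}$. Take $b\in B$, lift its image to $y\in R_2$, and put
$$z=\Tr_{R_2/R_1}(y)\big/\Tr_{R_2/R_1}(1)\in R_1.$$
A geometric point $R_1\to K$ determines a unique point $B\to K$ over $R$. So all eigenvalues of $y$ on $R_2\otimes_{R_1}K$ equal the value of $b$ at this point. Hence $b\otimes1$ and $1\otimes z$ agree at all geometric points of $B\otimes R_1$. This ring is \'etale over $B$, hence reduced, so the two elements are equal. Thus $(B/R)\otimes R_1=0$. It follows that $B=R$, and $L$ has an origin.

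{\em Step 2: an origin modulo a nilpotent ideal.} Let $R$ be arbitrary and put $\mathfrak n=\Nil R$. By Step 1, $L_{R/\mathfrak n}$ has an origin. Finitely generated summands of a projective module lift modulo a nil ideal. So this origin is the reduction of the annihilator of a rank $m$ summand $W\subset\cM_\ev$.

Over $R'/\mathfrak nR'$ the origin is $\exp(\ad\bar a)E$, by Proposition \ref{origin}$(b)$. Lift $\bar a$ to $a\in\m\otimes\Nil R'$. The summand $W\otimes R'$ and the annihilator of $\exp(\ad a)E$ are finitely generated and agree modulo $\mathfrak nR'$. Hence they agree modulo $IR'$ for some finitely generated ideal $I\subset\mathfrak n$. So $L_{R/I}$ has an origin, and $I$ is nilpotent.

{\em Step 3: lifting.} By induction it suffices to lift an origin $\bar\cE$ of $\bar L=L_{R/I}$ when $I^2=0$. Put $Q=I\otimes_{R/I}(\bar L_\ev/\bar\cE)$. Over $R'$ a lift exists, by lifting $\bar a$ as above. By Proposition \ref{origin}$(b)$, the lifts over $R'^{\otimes j}$ are permuted simply transitively by $Q\otimes R'^{\otimes j}$, where $x$ acts as $1+\ad x$. The difference of the two pull-backs of a lift is therefore an Amitsur $1$-cocycle with values in $Q$. It is a coboundary. So there is a lift over $R'$ whose two pull-backs agree, and it descends to an origin of $L$.\qed

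For example, over a Dedekind domain the forms of $SHO^\sim(n,n)$ are in bijection with ${\rm Pic}\,R$, and those of $HO(n,n)$ with ${\rm Pic}\,R\times{\rm Pic}\,R$.

Recall from \cite{Sw} that $R$ is {\em seminormal} if it is reduced and every solution of $b^3=c^2$ in $R$ is $(b,c)=(t^2,t^3)$ for some $t\in R$. Normal domains, in particular fields, are seminormal.

\begin{theorem}\label{semi}
\begin{itemize}
\item[$(a)$] If $R$ is seminormal, then every $S$-family over $R$ is an $R$-form, and so is $S^P$ for a unique class $P\in H^1(R,G)$.
\item[$(b)$] If $R$ is reduced but not seminormal, then for every $S$ there is an $S$-family over $R$ which is not an $R$-form.
\item[$(c)$] If $R$ is not reduced, then there is a $D(1)$-family over $R$ which is not an $R$-form.
\end{itemize}
\end{theorem}
\pf $(a)$ The extension $R\subset B$ of Lemma \ref{B} is finite and bijective on spectra. In characteristic zero, its residue field extensions are trivial. By \cite[\S2]{Sw}, if such an extension is proper, there is $y\in B\setminus R$ with $y^2,y^3\in R$. Seminormality gives $t\in R$ with $t^2=y^2$ and $t^3=y^3$. Then $(t-y)^3=0$, so $y=t$, a contradiction. Hence $B=R$, and Proposition \ref{origin} applies.

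$(b)$ Choose $b,c$ violating seminormality, and put
$$B=\bigl(R[t]/(t^2-b,\,t^3-c)\bigr)_{red}=R+Rt.$$
Every geometric point of $R$ extends to $B$, so $R\subset B$. Moreover $t\notin R$. The set $\mathfrak c=\{r\in R\mid rt\in R\}$ is a proper ideal of both $R$ and $B$, and it contains $t^2$. Put $Q=R/\mathfrak c$. If $r+r't\in\mathfrak c$ with $r,r'\in R$, then $r'\in\mathfrak c$, and so $r\in\mathfrak c$. Therefore
$$B/\mathfrak c=Q[\varepsilon]/(\varepsilon^2),\qquad R=B\times_{B/\mathfrak c}Q,$$
where $\varepsilon$ is the class of $t$.

Take $0\ne a\in\m$, and glue $M\otimes B$ to $M\otimes Q$ over $B/\mathfrak c$ by the dual of the automorphism $\exp(\ad\varepsilon a)$. By Milnor's patching theorem \cite[Theorems 2.1--2.3]{M}, the result is a projective $R$-module $\cM$ whose base changes to $B$ and $Q$ are the given modules. The cobrackets glue too, because the projective module $\cM\otimes\cM$ is the fibre product of its base changes. We obtain $L$ with $L_B\cong S_B$, so $L$ is an $S$-family.

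If $L$ were a form, it would have an origin, by Theorem \ref{forms}. Over the reduced ring $B$ this origin is $E_B$. Over $Q$ it is $\exp(\ad a')E_Q$ with $a'\in\m\otimes\Nil Q$. Comparing the two over $B/\mathfrak c$ and using uniqueness in Proposition \ref{origin}$(b)$, we get $a'=\pm\varepsilon a$. This is impossible, since $\varepsilon\notin Q$.

$(c)$ Let $\varepsilon\in R$ be a non-zero nilpotent. Then $D(1+\varepsilon)$ is a $D(1)$-family. An isomorphism with $D(1)$ over a faithfully flat $R'$ restricts to an automorphism of $W(2,0)_{R'}$. By Theorem \ref{aut} for $W(2,0)$, after composing with some $\exp(\ad a)$ it preserves $E$. Now (\ref{inv}) gives $\varepsilon=0$ in $R'$, hence in $R$, a contradiction.\qed

\section{$\boldsymbol{\F}$-Forms}
To pass from forms of a given $S$ to all simple superalgebras over a field, we need to know that the list has no repetitions (cf.\ \cite{LS2} over $\mathbb C$).

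\begin{proposition}\label{distinct}
Over an algebraically closed field, the members of the list, including those with different values of $\beta$ or $\delta$, are pairwise non-isomorphic.
\end{proposition}
\pf The number $m$, the Lie algebra $\fl$ and the group $G$ are invariants of $S$. They single out $K(1,2)$. The parameter $\delta$ is an invariant by (F1) and (\ref{inv}).

For the remaining cases we use \cite[Theorem 3.3]{CK2}, which lists the maximal open subalgebras invariant under inner automorphisms. The principal subalgebra is one of them. Suppose first that an isomorphism $S\to S'$ matches the principal subalgebras. Then the non-positive parts of the associated graded superalgebras are isomorphic. These parts are listed in \cite[\S1]{CK2}, and $\beta$ is recovered from the eigenvalues of the centre of $(\g_0)_\ev$ on $\g_{-2}$ and $\g_{-1}$. They coincide for different members only in the pairs
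$$(SHO,\ SHO^\sim),\qquad(SKO,\ SKO^\sim),\qquad(K(1,6),\ E(1,6)),$$
and the groups $G$ distinguish these.

If no isomorphism matches the principal subalgebras, then both $S$ and $S'$ have an invariant maximal subalgebra not conjugate to the principal one. The total number of invariant maximal subalgebras is then
\begin{itemize}
\item two, for $W(m,1)$, $S(m,1)$, $H(m,1)$, $KO(2,3)$;
\item three, for $H(m,2)$, $K(m,2)$, $D(\delta)$;
\item infinite, for $SKO(2,3;1)$, $SKO(3,4;1/3)$.
\end{itemize}
In the last two groups, $\fl$ and $\delta$ separate the members. In $W(m,1)$, $S(m,1)$ and $H(m,1)$, the principal subalgebra is the only invariant maximal one of codimension $(m|1)$, so an isomorphism between two of them matches the principal subalgebras. Finally, $KO(2,3)$ has no such subalgebra of codimension $(2|1)$.\qed

\begin{theorem}\label{field}
Let $\F$ be a field of characteristic zero. The simple infinite-dimensional linearly compact Lie superalgebras over $\F$ are exactly the $K$-forms of the members $S$ of the list, where $K/\F$ is a finite extension containing the parameter of $S$. The field $K$, the member $S$ and the form are unique up to an $\F$-isomorphism of $K$. The $K$-forms of $S$ correspond bijectively to:
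\begin{itemize}
\item[$(a)$] the non-degenerate quadratic forms of rank $n$ over $K$, up to similarity, if $S=H(2r,n)$ or $K(2r+1,n)$;
\item[$(b)$] those of rank $4$ with discriminant in $(K^\times)^2$, up to similarity, if $S=S(1,2)$;
\item[$(c)$] those of rank $6$ with discriminant in $-(K^\times)^2$, up to similarity, if $S=E(1,6)$.
\end{itemize}
Every other member, including $D(\delta)$ for each $\delta\in K\setminus\{0,\frac14\}$, has exactly one $K$-form.
\end{theorem}
\pf Let $L$ be simple over $\F$, with dual $\cM$. Then $\cM$ is a simple graded $L$-module, so its even endomorphisms form a division algebra $K$, the even centroid of $L$. It is commutative because $[L,L]$ is dense. For $0\ne y\in\cM$, the space $L\cdot y$ is non-zero, finite-dimensional and $K$-stable. Hence $K/\F$ is finite, and $L$ is linearly compact over $K$.

By the density theorem, applied to $L$ together with the parity operator, $\cM\otimes_K\bar K$ is a simple graded module. So $L_{\bar K}$ is simple, and it is isomorphic to a member $S$ of the list over $\bar K$. It is isomorphic to all its Galois conjugates. By Proposition \ref{distinct}, the parameter of $S$ therefore lies in $K$. Thus $L$ is an $S$-family over $K$, and it is a $K$-form by Theorem \ref{semi}$(a)$.

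Conversely, a $K$-form is simple over $K$ and has even centroid $K$. It is simple over $\F$ as well: for a non-zero closed $\F$-ideal $I$, the closure of $[L,I]$ is a non-zero $K$-ideal contained in $I$. An $\F$-isomorphism induces an isomorphism of centroids, which gives the uniqueness statement.

It remains to read Table 1 over a field. All the modules are free. Alternating forms are unique up to equivalence, and an isomorphism involving $\det V$ can be normalized by $GL(V)$. A symmetric $N$-valued form is a quadratic form up to a scalar. An orientation exists exactly when $(-1)^r\det q$ is a square, and a reflection exchanges the two orientations.\qed

Parts $(a)$--$(c)$ agree with \cite[Theorem 5.15]{CK2}. The superalgebras $D(\delta)$ with $\delta$ not a square in $K$ do not appear there. Since
$$\beta+\beta^{-1}=\frac{2+8\delta}{1-4\delta}$$
in Proposition \ref{sko}, we obtain the following.

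\begin{corollary}
Let $\beta\in\bar\F$, $\beta\ne0,\pm1$. Then $SKO(2,3;\beta)$ has an $\F$-form if and only if $\beta+\beta^{-1}\in\F$, and this form is then unique. Over $\mathbb R$, the superalgebras $D(\delta)$ with $\delta<0$ are pairwise non-isomorphic. They are the real forms of $SKO(2,3;\beta)$ for $|\beta|=1$, $\beta\ne\pm1$.
\end{corollary}

\end{document}
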